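\documentclass[12pt,reqno]{amsart}

\theoremstyle{plain}
  \newtheorem{theorem}{Theorem}
  \newtheorem*{BZ}{Bismut--Zhang theorem}
  \newtheorem{lemma}{Lemma}
  \newtheorem{proposition}{Proposition}
\theoremstyle{definition}
  \newtheorem{definition}{Definition}
\theoremstyle{remark}
  \newtheorem{remark}{Remark}

\newcommand\an{\mathrm{an}}
\newcommand\comb{\mathrm{comb}}
\newcommand\met{\mathrm{met}}
\newcommand\geom{\mathrm{geom}}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\T{\mathcal T}
\newcommand\Or{\mathcal O}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[The Bismut--Zhang formula for Morse--Bott functions]
      {A short proof of the Bismut--Zhang formula for Morse--Bott functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


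\begin{abstract}
Burghelea and Haller extended the Bismut--Zhang theorem to
Morse--Bott--Smale vector fields. We reduce their formula to the
Morse--Smale case by filtering the de Rham complex by sublevel sets and
applying Fubini's theorem. The reduction needs neither a continuation map
nor Euler structures, and it applies to every Morse--Bott function.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Consider a closed Riemannian manifold $(M,g)$ and a flat real vector bundle
$E\to M$ with a fiber metric $\mu$, not necessarily parallel. The torsion
$T$ of a complex with scalar product and Laplacians $\Delta^q$ is given by
\begin{equation}\label{E:T}
\log T=\frac12\sum_q(-1)^qq\log\det{}'\Delta^q,
\end{equation}
where $\det'$ is the product of the non-zero eigenvalues. For the de Rham
complex $\Omega=\Omega^*(M;E)$ the product is zeta regularized, and $T$ is
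the Ray--Singer torsion $T^M_\an$ \cite{RS71}.

Let $X$ be a Morse--Bott--Smale vector field (Definition~\ref{D:MB}) with
zero set $\Sigma$ and negative normal bundle $N^-$. The letter $S$ always
denotes a component of $\Sigma$, and $\ind S$ is the rank of $N^-|_S$. The
metrics $g_S=g|_S$ and $\mu$ define a Ray--Singer torsion $T^S_\an$ for
$E_S=E|_S\otimes\Or_{N^-}$, where $\Or$ stands for the orientation bundle.
Put
$$
\Omega_\Sigma=\bigoplus_S\Omega^{*-\ind S}(S;E_S),\qquad
H_\Sigma=H(\Omega_\Sigma,d).
$$
Integration over the unstable manifolds of the points of $\Sigma$ is a map
$\Int_X:\Omega\to\Omega_\Sigma$. It is a chain map for exactly one
differential $\delta$ on $\Omega_\Sigma$, and $C_X=(\Omega_\Sigma,\delta)$
is the \emph{geometric complex} of Austin and Braam \cite{AB95}, see
section~\ref{SS:geom}.

Filtering $C_X$ by the index gives a spectral sequence with
$E_1C_X=H_\Sigma$. This page has the Hodge scalar product, and each later
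page inherits one as a subquotient of its predecessor. Let $T_\comb$ be the
product of the torsions \eqref{E:T} of the pages $E_kC_X$, $k\geq1$. The
last page defines a norm $|\cdot|_\geom$ on the determinant line
$\det HC_X=\det E_\infty C_X$. Writing $|\cdot|$ for Hodge norms, define
$T_\met$ by $|\Int_Xb|_\geom=T_\met|b|$ for $b\in\det H^*(M;E)$. Finally,
let $\theta$ be the closed one form $-\frac12\tr(\mu^{-1}\nabla\mu)$, let
$\Psi_g$ be the Mathai--Quillen form, and let $\cR(\theta,-X,g)$ be the
regularized integral of $\theta\wedge(-X)^*\Psi_g$, see
section~\ref{SS:R}.

Our aim is a short proof of the main theorem of \cite{BH04}.

\begin{theorem}[Burghelea--Haller]\label{T:BH}
For every Morse--Bott--Smale vector field $X$ the map $\Int_X$ is a quasi
isomorphism, and
$$
\log T^M_\an=\sum_S(-1)^{\ind S}\log T^S_\an
+\log T_\comb+\log T_\met+\cR(\theta,-X,g).
$$
\end{theorem}

\begin{remark}
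The definition of torsion in \cite{BH04} is printed with $(-1)^{q+1}$ in
place of $(-1)^q$. With that convention the last two terms above have to
change sign. Indeed, for the trivial line bundle on a circle of length
$\ell$ and a field with two zeros one has $\det'\Delta^1=\ell^2$,
$T_\comb=1$, $T_\met=1/\ell$ and $\theta=0$. The convention \eqref{E:T} is
the one required by the norm computations in
\cite[section~4 and appendix~B]{BH04}.
\end{remark}

We deduce Theorem~\ref{T:BH} from a statement which involves neither the
geometric complex nor transversality. The \emph{Ray--Singer norms} on
$\det H^*(M;E)$ and $\det H_\Sigma$ are
$$
\|\cdot\|_M=T^M_\an\,|\cdot|,\qquad
\|\cdot\|_\Sigma=\prod_S(T^S_\an)^{(-1)^{\ind S}}\,|\cdot|.
$$
The sublevel sets of a Morse--Bott function $f$ provide an isomorphism
$\sigma_f:\det H_\Sigma\to\det H^*(M;E)$, see section~\ref{SS:sublevel}.

\begin{theorem}\label{T:main}
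For every Morse--Bott pair $(f,X)$ and all $a\in\det H_\Sigma$,
$$
\|\sigma_fa\|_M=e^{\cR(\theta,-X,g)}\,\|a\|_\Sigma.
$$
\end{theorem}

This covers all Morse--Bott functions, including those which admit no
Morse--Bott--Smale vector field.

The only earlier proof of Theorem~\ref{T:BH} known to us is the one in
\cite{BH04}, and we keep its outline. One perturbs $X$ to a Morse--Smale
field $Z$ by means of a Morse--Smale field $Y$ on $\Sigma$, applies the
Bismut--Zhang theorem \cite{BZ92} to $Z$ and to $Y$, and compares the
results with a lemma of Maumary \cite{Ma69}. The difference lies in the
comparison. Burghelea and Haller construct a continuation map $C_X\to C_Z$.
This takes a Morse--Bott--Smale homotopy with prescribed trajectory spaces,
the geometric complex of $M\times[-1,1]$, and a chain homotopy between the
two integrations. Euler structures keep track of the metrics. We construct
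no map between $C_X$ and $C_Z$. Instead we filter $\Omega$ by the values of
$f$. The associated graded sees an unstable manifold of $Z$ only down to
just below the level where it starts, and there it is a disc bundle over an
unstable manifold of $Y$. Fubini's theorem therefore gives
\begin{equation}\label{E:key}
\gr\Int_Z=\Int_Y\circ\,\pi_*,
\end{equation}
where $\pi_*$ is integration over the discs. This identity is the whole
comparison, and it also disposes of all orientation signs.

The tools are classical. The filtration and the map $\pi_*$ go back to Bott
\cite{Bo54}, and a variant is used in \cite[section~3]{BH04} to compute
$HC_X$. The perturbation appears in \cite{AB95}. Banyaga and Hurtubise
\cite{BaH09} compared the Morse complexes of $Z$ and $Y$ to obtain the
Morse--Bott inequalities, see also \cite{Ro16}. Achieving transversality
one level at a time is the method of \cite{Sm61,Mi65}. Theorem~\ref{T:main}
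is close in spirit to work of Shen and Yu \cite{SY18}, who define a Milnor
metric for Morse--Smale flows with closed orbits through a filtration of
$M$, and also reduce to \cite{BZ92}.

Apart from the Bismut--Zhang theorem for Morse--Smale fields we quote only
textbook differential topology, and we use no result of \cite{BH04}. For
completeness, appendix~\ref{A:geom} constructs the geometric complex. When
$\dim\Sigma>0$ this serves only to give a meaning to the terms of
Theorem~\ref{T:BH}; Theorem~\ref{T:main} does not depend on it.

\section{Analysis of the flow}\label{S:flow}

\subsection{Morse--Bott pairs}\label{SS:pairs}

\begin{definition}\label{D:MB}
A function $f$ and a vector field $X$ form a \emph{Morse--Bott pair} if
$Xf<0$ outside a closed submanifold $\Sigma$, and a neighborhood of
$\Sigma$ is identified with a neighborhood of the zero section in a sum of
Euclidean bundles $N^+\oplus N^-\to\Sigma$ so that, near each $S$,
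$$
f(v)=f(S)+\tfrac12|v_+|^2-\tfrac12|v_-|^2,\qquad X(v)=(-v_+,v_-).
$$
Here $v=(v_+,v_-)$, and $X$ is vertical. For $x\in\Sigma$ let
$W^\pm_x=W^\pm_x(X)$ be the set of points which flow to $x$ as
$t\to\pm\infty$, and let $W^\pm_S=\bigcup_{x\in S}W^\pm_x$. The pair, or
$X$, is \emph{Morse--Bott--Smale} if every $W^-_x$ is transversal to every
$W^+_S$. It is \emph{Morse--Smale} if in addition $\Sigma$ is finite.
\end{definition}

Equivalently, by a partition of unity, $X=-\grad f$ for a metric compatible
with $f$ in the sense of \cite{BH04}. This metric is unrelated to $g$. By
the Morse--Bott lemma every Morse--Bott function belongs to a Morse--Bott
pair. The manifold $W^-_x$ is an open cell with tangent space $N^-_x$ at
$x$. We trivialize $E$ over it by parallel transport, so that integrals
over $W^-_x$ take values in $E_x\otimes\Or_{N^-_x}$.

Fix a Morse--Bott pair. Let $c_1<\dots<c_m$ be the critical values and
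$\Sigma_j=\Sigma\cap f^{-1}(c_j)$. Choose $r>0$ so small that the normal
form holds for $|v|<2r$ and that $c_{j+1}-c_j>r^2$. Set
$$
a_j=c_j-r^2/2,\qquad b_j=c_j+r^2/2,\qquad a_{m+1}=\infty,
$$
and let $\pi:D_j\to\Sigma_j$ be the open disc bundle of radius $r$ in
$N^-$. It is a closed submanifold of $\{f>a_j\}$, and for $x\in\Sigma_j$
\begin{equation}\label{E:WX}
W^-_x\subseteq\{f\leq c_j\},\qquad W^-_x\cap\{f>a_j\}=\pi^{-1}(x).
\end{equation}

\subsection{A Morse--Smale perturbation}\label{SS:pert}

Choose a Morse--Smale pair $(k,Y)$ on $\Sigma$ \cite{Sm61}, and metric
connections on $N^\pm$ which are trivial near the zeros of $Y$. Let
$\rho=\rho(|v|)$ be a cutoff function, equal to $1$ for $|v|\leq r$ and
supported in $|v|<2r$. Let $\tilde Y$ be $\rho$ times the horizontal lift
of $Y$. It preserves $|v_\pm|$, so $\tilde Yf=0$.

\begin{proposition}\label{P:Z}
There is a Morse--Smale vector field $Z$ on $M$ with
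\begin{equation}\label{E:adm}
Zf=Xf\ \text{ on $M$},\qquad Z=X+\tilde Y\ \text{ on $\{|v|\leq r\}$}.
\end{equation}
Its zeros are those of $Y$, and for a zero $x\in\Sigma_j$
\begin{equation}\label{E:WZ}
W^-_x(Z)\subseteq\{f\leq c_j\},\qquad
W^-_x(Z)\cap\{f>a_j\}=\pi^{-1}\bigl(W^-_x(Y)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Let $Z$ be any field satisfying \eqref{E:adm}, for instance $X+\tilde Y$.
Since $Zf<0$ off $\Sigma$, its zeros are those of $Y$. On $\{|v|\leq r\}$
its flow covers the flow of $Y$ and multiplies $|v_\pm|$ by $e^{\mp t}$.
Hence the trajectories issuing from $x$ are those which start in
$\pi^{-1}(W^-_x(Y))$, and they stay in this set as long as $f>a_j$. This
proves \eqref{E:WZ}.

Put $h=f+\epsilon\rho k$, with $k$ pulled back from $\Sigma$. Then
$Zh=-|v|^2+\epsilon Yk$ for $|v|\leq r$, and $Zh=Xf+O(\epsilon)$ elsewhere.
So for small $\epsilon>0$ we have $Zh<0$ away from the zeros. Near a zero,
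take normal form coordinates $u$ for $(k,Y)$ and parallel orthonormal
frames of $N^\pm$. In the coordinates $(\sqrt\epsilon\,u,v)$ the pair
$(h,Z)$ is in normal form.

It remains to achieve transversality. A trajectory between two zeros
$x,y\in\Sigma_j$ lies in $\Sigma_j$. Near it $W^-_x(Z)$ and $W^+_y(Z)$
coincide with $N^-|_{W^-_x(Y)}$ and $N^+|_{W^+_y(Y)}$, which are
transversal because $Y$ is Morse--Smale.

To treat the trajectories from $\Sigma_j$ to lower levels we modify $Z$ in
$f^{-1}(b_{j-1},a_j)$, successively for $j=2,\dots,m$. The flow identifies
$f^{-1}[b_{j-1},a_j]$ with $L\times[b_{j-1},a_j]$, where
$L=f^{-1}(b_{j-1})$, the second coordinate is $t=f$, and
$Z=(Xf)\,\partial_t$. Replace $Z$ by $(Xf)(\partial_t-\beta(t)\xi)$, with
$\xi$ a vector field on $L$ and $\beta$ a bump function of integral one
supported in $(b_{j-1},a_j)$. This preserves \eqref{E:adm}. It does not
change $Z$ below $L$, so it preserves the transversality already obtained
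and the traces of the stable manifolds on $L$. The traces of the unstable
manifolds are moved by the time one flow of $\xi$. Let $\xi$ range over a
finite dimensional space of vector fields spanning every tangent space of
$L$. By the parametric transversality theorem, almost every small $\xi$
makes the two finite families of traces transversal.
\end{proof}

\section{Filtered complexes}\label{S:filt}

\subsection{Determinant lines}\label{SS:det}

For a finite dimensional graded vector space let
$\det V=\bigotimes_q(\Lambda^{\max}V^q)^{(-1)^q}$. A homogeneous basis
determines a generator of this line. Generators and isomorphisms of lines
are understood up to sign, and a map and the maps it induces are denoted by
the same symbol.

A finite dimensional complex $C$ has a basis made of pairs $e,de$ and of
cocycles representing a basis of $HC$. The canonical isomorphism
$\det C=\det HC$ deletes the pairs. If $C$ has a scalar product, take the
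$e$ to be orthonormal eigenvectors of $d^*d$ and the cocycles to be
harmonic. This shows that
\begin{equation}\label{E:norm}
|\cdot|_{\det C}=T\,|\cdot|_{\det HC},
\end{equation}
with $T$ as in \eqref{E:T}.

Now let $C$ be any complex with a finite decreasing filtration such that
$E_1C=H(\gr C)$ is finite dimensional. Turning the pages gives
$$
\sigma_C:\det E_1C=\det E_2C=\dots=\det E_\infty C=\det HC.
$$
This is \emph{natural}: a filtered chain map $\varphi:C\to C'$ which is an
isomorphism on $E_1$ is one on all later pages and in cohomology, and
$\varphi\circ\sigma_C=\sigma_{C'}\circ\varphi$. The following lemma is due
to Maumary \cite{Ma69}, see also \cite{F92}. A proof is given in
appendix~\ref{A:alg}.

\begin{lemma}\label{L:M}
If $C$ is finite dimensional, then $\sigma_C$ is the composition
$\det H(\gr C)=\det\gr C=\det C=\det HC$.
\end{lemma}

\subsection{The filtration by sublevel sets}\label{SS:sublevel}

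Let $M_j=\{f\leq a_j\}$, and let $F^j\Omega$ consist of the forms which
vanish near $M_j$. Thus $F^1\Omega=\Omega$, $F^{m+1}\Omega=0$, and
$F^j\Omega/F^{j+1}\Omega$ computes $H^*(M_{j+1},M_j;E)$. Since
$M_j\cup D_j$ is a deformation retract of $M_{j+1}$ \cite{Bo54}, the
restriction $F^j\Omega/F^{j+1}\Omega\to\Omega^*_c(D_j;E)$ is a quasi
isomorphism. By the Thom isomorphism theorem \cite{BT82}, so is integration
over the fibers of $D_j$. Here orientations are taken base first and fiber
last, so that fiber integration commutes with $d$. Both maps are onto.
Summing over $j$ we obtain a surjective quasi isomorphism
$$
\pi_*:\gr\Omega\to(\Omega_\Sigma,d),
$$
and we define
$\sigma_f=\sigma_\Omega\circ\pi_*^{-1}:\det H_\Sigma\to\det H^*(M;E)$.

\subsection{The geometric complex}\label{SS:geom}

In this subsection $X$ is Morse--Bott--Smale. The $S$--component of
$\Int_X\alpha$ is the integral of $\alpha$ over the fibers of $W^-_S\to S$.
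Let $\T(S,S')$ be the manifold of non-constant trajectories from $S$ to
$S'$. The next statement is implicit in the formulation of
Theorem~\ref{T:BH}. It is proved in appendix~\ref{A:geom}.

\begin{proposition}\label{P:geom}
The integrals $\Int_X\alpha$ converge absolutely and are smooth. Moreover
$\Int_X\circ\,d=\delta\circ\Int_X$ with $\delta=d+\sum\delta_{SS'}$, where
$\delta_{SS'}$ is, up to signs, pull back from $S'$ to $\T(S,S')$ followed
by integration over the fibers of $\T(S,S')\to S$.
\end{proposition}

For $x\in S$, transversality gives
$\dim(W^-_x\cap W^+_{S'})=\ind S-\ind S'$. Hence
\begin{equation}\label{E:tri}
\delta_{SS'}=0\quad\text{unless}\quad
f(S)>f(S')\ \text{ and }\ \ind S>\ind S'.
\end{equation}
So $\delta$ preserves two filtrations, one by the conditions
$f(S)\geq c_j$ and one by the conditions $\ind S\geq p$. Both have
associated graded $(\Omega_\Sigma,d)$. By \eqref{E:WX}, the map $\Int_X$
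respects the first one, and $\gr\Int_X=\pi_*$. In particular $\Int_X$ is
onto. Therefore the identity $\Int_X\circ\,d=\delta\circ\Int_X$ determines
$\delta$, signs included, and forces $\delta^2=0$. Let
$\sigma_{\ind}:\det H_\Sigma\to\det HC_X$ be the isomorphism $\sigma_{C_X}$
of the index filtration.

\begin{proposition}\label{P:two}
The map $\Int_X$ is a quasi isomorphism, and
$\Int_X\circ\,\sigma_f=\sigma_{\ind}$.
\end{proposition}

\begin{proof}
Since $\gr\Int_X=\pi_*$, naturality shows that $\Int_X$ is a quasi
isomorphism and that $\Int_X\circ\,\sigma_f$ is the isomorphism
$\sigma_{C_X}$ of the filtration by $f$. We have to see that the two
filtrations give the same $\sigma_{C_X}$.

Write $\Omega^*(S;E_S)=H\oplus A\oplus dA$, with $H$ the harmonic and $A$
the coexact forms. Every finite dimensional subspace lies in a finite
dimensional quasi isomorphic subcomplex $V_S=H\oplus A'\oplus dA'$, where
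$A'\subseteq A$. Choose such $V_S$ in order of increasing index, so that
$V_S\supseteq\delta_{SS'}V_{S'}$ for all $S'$. This is possible by
\eqref{E:tri}. Then $V=\bigoplus V_S$ is a subcomplex of $C_X$, and for
both filtrations the inclusion is an isomorphism on $E_1$. By
Lemma~\ref{L:M}, $\sigma_V$ is in both cases the composition
$\det H(V,d)=\det V=\det H(V,\delta)$. Naturality concludes the proof.
\end{proof}

\section{Torsion}\label{S:torsion}

\subsection{The invariant $\cR$}\label{SS:R}

Let $n=\dim M$. The Mathai--Quillen form $\Psi_g$, denoted by $\psi$ in
\cite[chapter~III]{BZ92}, is an $\Or_{TM}$--valued $(n-1)$--form on the
complement of the zero section of $TM$. It is pulled back from the unit
sphere bundle, and $d\Psi_g$ is the pull back of the Euler form of $M$. For
a vector field $V$ with non-degenerate zeros, $V^*\Psi_g=O(s^{1-n})$ at
distance $s$ from the zeros. So the integral
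$$
\cR(\theta,V,g)=\int_M\theta\wedge V^*\Psi_g
$$
converges. It is zero if $n=0$. For a Morse--Bott pair the regularization
of \cite[section~4.1]{BH04} is, by definition,
\begin{equation}\label{E:R}
\cR(\theta,-X,g)=\cR(\theta,-X-\epsilon\tilde Y,g)
-\sum_S(-1)^{\ind S}\cR(\theta|_S,-Y|_S,g_S)
\end{equation}
with $\epsilon>0$ small. Our proof of Theorem~\ref{T:main} works for all
choices made in section~\ref{SS:pert}, so it also shows that \eqref{E:R}
does not depend on them.

\begin{lemma}\label{L:R}
$\cR(\theta,-X-\epsilon\tilde Y,g)=\cR(\theta,-Z,g)$.
\end{lemma}

\begin{proof}
Let $V_t$ be the linear path between the two fields. By \eqref{E:adm},
$V_tf=-Xf$, and near $\Sigma$ we have $V_t=-X-\lambda_t\tilde Y$ with
$\lambda_t>0$. So all $V_t$ have the same non-degenerate zeros. As
$d\Psi_g$ is pulled back from $M$, Cartan's formula gives
$\partial_tV_t^*\Psi_g=d\eta_t$ with
$\eta_t=V_t^*\iota_{\dot V_t}\Psi_g=O(s^{2-n})$. By Stokes' theorem the
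integral of $\theta\wedge(V_1^*\Psi_g-V_0^*\Psi_g)$ over the complement of
the $s$--balls around the zeros is $O(s)$. Let $s\to0$.
\end{proof}

\subsection{The Morse--Smale case}\label{SS:BZ}

For a Morse--Smale field $Z$ the geometric complex is the Thom--Smale
complex
$$
C_Z=\bigoplus_{Z(x)=0}E_x\otimes\Or_{T_xW^-_x(Z)}.
$$
That $\Int_Z$ is a well defined quasi isomorphism is then classical, see
Laudenbach's appendix to \cite{BZ92}. The metric $\mu$ makes $C_Z$
Euclidean, with orthogonal summands. The \emph{Milnor norm} $\|\cdot\|_Z$
on $\det H^*(M;E)$ is the pull back under $\Int_Z$ of the resulting norm on
$\det HC_Z=\det C_Z$. In our notation \cite[Theorem~0.2]{BZ92} reads as
follows; the one form used there is $-2\theta$.

\begin{BZ}
Let $Z$ be a Morse--Smale vector field on a closed Riemannian manifold
$(M,g)$, and let $E$ be a flat vector bundle with any fiber metric. Then
$\|\cdot\|_M=e^{\cR(\theta,-Z,g)}\|\cdot\|_Z$.
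\end{BZ}

\subsection{Theorem~\ref{T:main} implies Theorem~\ref{T:BH}}

Take $a\in\det H_\Sigma$ with $|a|=1$. Applying \eqref{E:norm} to each page
gives $|\sigma_{\ind}a|_\geom=T_\comb^{-1}$. By Proposition~\ref{P:two} and
the definition of $T_\met$ it follows that
$|\sigma_fa|=T_\met^{-1}T_\comb^{-1}$. So Theorem~\ref{T:main} says that
$$
T^M_\an\,T_\met^{-1}\,T_\comb^{-1}
=e^{\cR(\theta,-X,g)}\prod_S(T^S_\an)^{(-1)^{\ind S}},
$$
which is Theorem~\ref{T:BH}.\qed

\begin{remark}
The formulation with Euler structures, \cite[Theorem~5]{BH04}, follows as
well. In the notation of that paper, represent an Euler structure both as
$[g,\alpha]$ and as $[-X,c,\{[g_S,\alpha_S]\}]$. The analytic and the
geometric torsion send a unit vector of $(\det E_{x_0})^{\chi(M)}$ to
elements $b$ and $\sigma_{\ind}a$ with
$$
\log\|b\|_M=\cS(\theta,g,\alpha),\quad
\log\|a\|_\Sigma=\sum_S(-1)^{\ind S}\cS(\theta,g_S,\alpha_S)-\int_c\theta.
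$$
By the definition of the identification between the two kinds of
representatives, the first number minus the second is $\cR(\theta,-X,g)$.
Hence $b=\pm\sigma_fa$ and $\Int_Xb=\pm\sigma_{\ind}a$.
\end{remark}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

Take $Y$ and $Z$ as in section~\ref{SS:pert}. Let $C_Y$ be the sum of the
Thom--Smale complexes of the fields $Y|_S$ with coefficients in $E_S$,
shifted by $\ind S$. Then $\Int_Y:(\Omega_\Sigma,d)\to C_Y$ is a surjective
quasi isomorphism, and it defines a Milnor norm $\|\cdot\|_Y$ on
$\det H_\Sigma$. The decompositions
$$
T_xW^-_x(Z)=T_xW^-_x(Y)\oplus N^-_x
$$
identify $C_Z$ and $C_Y$ as graded Euclidean spaces.

Let $F^jC_Z$ be the sum of the summands with $f(x)\geq c_j$. It is a
subcomplex because $Zf\leq0$. By \eqref{E:WZ}, $\Int_Z$ maps $F^j\Omega$ to
$F^jC_Z$. For $\alpha\in F^j\Omega$ and a zero $x\in\Sigma_j$,
\eqref{E:WZ} and Fubini's theorem give
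$$
\int_{W^-_x(Z)}\alpha
=\int_{\pi^{-1}(W^-_x(Y))}\alpha
=\int_{W^-_x(Y)}\pi_*\alpha.
$$
This is the identity \eqref{E:key}. Its left side is a chain map to
$\gr C_Z$, and its right side is a surjective quasi isomorphism to $C_Y$.
Hence $\gr C_Z=C_Y$ as complexes, and $\Int_Z$ is an isomorphism on $E_1$.
By naturality,
$$
\Int_Z\circ\,\sigma_f=\sigma_{C_Z}\circ\Int_Y:\det H_\Sigma\to\det HC_Z.
$$
By Lemma~\ref{L:M}, $\sigma_{C_Z}$ is the composition
$\det HC_Y=\det C_Y=\det C_Z=\det HC_Z$, whose middle step is an isometry.
Therefore
$$
\|\sigma_fa\|_Z=\|a\|_Y.
$$
For $a\neq0$ the Bismut--Zhang theorem, applied on $M$ and on every $S$,
turns this into
$$
\log\frac{\|\sigma_fa\|_M}{\|a\|_\Sigma}
=\cR(\theta,-Z,g)-\sum_S(-1)^{\ind S}\cR(\theta|_S,-Y|_S,g_S).
$$
By Lemma~\ref{L:R} and \eqref{E:R} the right side is
$\cR(\theta,-X,g)$.\qed

\appendix

\section{Proof of Proposition~\ref{P:geom}}\label{A:geom}

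We compactify $W^-_S$ by the usual fiber products, compare
\cite[appendix~A]{BH04} and \cite{BFK11,L00}. The spaces $\T(S,S')$ need
not be compactified.

\subsection{Crossing one critical level}

Let $L_j=f^{-1}(a_j)$ and $B_j=f^{-1}[a_j,a_{j+1}]$. For $j<m$ let
$Q_j\subseteq L_{j+1}\times B_j$ consist of the pairs $(z,y)$ with $y$ on
the forward trajectory of $z$, together with the \emph{broken} pairs, for
which $z\in W^+_x$ and $y\in W^-_x$ for some $x\in\Sigma_j$.

If a pair is broken or has a long travel time, then $z$ is close to
$W^+_{\Sigma_j}$, and we may slide $z$ along the flow to the hypersurface
$|v_+|=r$. By the normal form, these pairs are then parametrized by
$$
z=(w_+,sw_-),\quad y=(sw_+,w_-),\qquad
|w_+|=r,\quad |w_-|^2\leq r^2(1+s^2),
$$
where $(w_+,w_-)\in(N^+\oplus N^-)|_{\Sigma_j}$ and $s\geq0$ is small. The
travel time is $-\log s$, and $s=0$ gives the broken pairs. The remaining
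pairs are parametrized by $z$ and a bounded travel time. So $Q_j$ is a
compact manifold with corners, with faces $\{y=z\}$, $\{y\in L_j\}$ and
$\{s=0\}$. The projection $Q_j\to L_{j+1}$ is a submersion on the unbroken
strata, and it maps the broken strata submersively to
$W^+_{\Sigma_j}\cap L_{j+1}$.

\subsection{The compactified unstable manifold}

Fix $S\subseteq\Sigma_i$, and let $K_i$ be the closure of $D_i|_S$. For
$j=i-1,\dots,1$ let $P_{j+1}$ be the face of $K_{j+1}$ lying over
$L_{j+1}$, and put
$$
K_j=P_{j+1}\times_{L_{j+1}}Q_j.
$$
This is the space of possibly broken trajectories from $S$ to a point of
$B_j$. We claim that it is a compact manifold with corners, and that its
projection to $S$ is a submersion on every stratum. Assume this for
$K_{j+1}$. Take a trajectory in $P_{j+1}$ and vary only its last piece,
keeping the starting point $x\in\Sigma$ of that piece fixed. We stay in the
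same stratum and in the same fiber over $S$, while the end point sweeps out
$W^-_x\cap L_{j+1}$. By hypothesis this manifold is transversal in
$L_{j+1}$ to $W^+_{\Sigma_j}\cap L_{j+1}$. So the fiber product is
transversal on every pair of strata, even after restriction to a fiber over
$S$. The claim follows.

Near $P_j$ the flow identifies $K_j\cup K_{j-1}$ with the product of $P_j$
and an interval. So the $K_j$ fit together to a compact manifold with
corners $\hat W$, which is a fiber bundle over $S$ by Ehresmann's theorem.
The end point map $\hat W\to M$ is smooth. The codimension of a stratum is
the number of breaks. Thus the interior is $W^-_S$, and the strata of
codimension one are the spaces $\T(S,S')\times_{S'}W^-_{S'}$.

The identifications of coefficient and orientation bundles extend from the
interior to $\hat W$, since these bundles are flat. Hence the
$S$--component of $\Int_X\alpha$ is an integral over the compact fibers of
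$\hat W$, so it converges absolutely and is smooth. By Stokes' theorem
along the fibers, the $S$--component of $\Int_Xd\alpha-d\Int_X\alpha$ is,
up to sign, the sum over $S'$ of the integrals of $\alpha$ over the fibers
of $\T(S,S')\times_{S'}W^-_{S'}\to S$, with the boundary orientation. These
too are absolutely convergent and smooth. Integrating first over the fibers
of $W^-_{S'}\to S'$, we recognize them as $\delta_{SS'}$ applied to the
$S'$--component of $\Int_X\alpha$. Since $\gr\Int_X=\pi_*$ is onto, this
component is arbitrary. So $\delta_{SS'}$ is defined on all smooth forms
and has smooth values.\qed

\section{Proof of Lemma~\ref{L:M}}\label{A:alg}

We use Barannikov's normal form \cite{Ba94}. Choose a homogeneous basis
$e_1,e_2,\dots$ of $C$ such that each step of the filtration is spanned by
an initial segment. Call the last basis vector occurring in a non-zero
vector its leading term. Subtracting from each $e_i$ in turn multiples of
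earlier basis vectors of the same degree, we arrange that the non-zero
$de_i$ have distinct leading terms $e_{l(i)}$. In particular they are
linearly independent. As $d(de_i)=0$, the vector $de_{l(i)}$ is a
combination of the $de_p$ with $p<l(i)$, so it vanishes. Now replace
$e_{l(i)}$ by $de_i$. The new basis is still adapted to the filtration, and
it consists of pairs $e_i,de_i$ and of unpaired cocycles.

A pair whose filtration levels differ by $k$ survives to $E_kC$ and cancels
there. So, starting from $E_0C=\gr C$, each isomorphism
$\det E_kC=\det E_{k+1}C$ deletes some of the pairs from the basis. Their
composition deletes all pairs, and so does $\det C=\det HC$.\qed

\end{document}
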